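\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\toto}{\rightrightarrows}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\can}{\omega_{\mathrm{can}}}
\DeclareMathOperator{\Symp}{Symp}
\DeclareMathOperator{\Ham}{Ham}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem*{Thm*}{Theorem}
\newtheorem*{Cor*}{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\begin{document}

\title{Leaf spaces of Poisson and twisted Poisson manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every compact orbifold is the leaf space of a twisted symplectic groupoid
over a closed manifold. We show that Floer theory obstructs the removal of
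the twist, even up to Morita equivalence. The reason is a rigidity theorem
valid in every corank: if a closed regular Poisson manifold with trivial
monodromy groups has one leaf with compact universal cover, then all its
leaves are compact and $\pi_1$-injective, and its universal cover is a
fiber bundle.
\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

A twisted Poisson structure \cite{SW} is a bivector field $\pi$ whose
Jacobiator is prescribed by a closed $3$-form $\phi$. Locally the twist can
always be removed, and much of the global theory is also insensitive to it.
In particular, Cattaneo and Xu \cite{CX} proved that integrable twisted
Poisson structures correspond to source-simply connected non-degenerate
twisted symplectic groupoids. These are Lie groupoids
$(G\toto M,\alpha,\beta)$ with a non-degenerate multiplicative $2$-form
$\Omega$ such that
\[
\dd\Omega=\alpha^*\phi-\beta^*\phi .
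\]
One may then ask whether the twisted theory has any transverse geometry that
the untwisted one lacks. The natural comparison is Morita equivalence
\cite{Xu}, which keeps the space of leaves but allows the leaves themselves
to change, even in dimension. In this note we show that over closed
manifolds the two theories differ already for the simplest leaf spaces,
namely orbifolds, and we determine the difference.

Closed manifolds and orbifolds will be connected, and orbifolds need not be
effective. A \textsf{regular} Poisson structure is a foliation $\F$ with a
leafwise symplectic form $\omega$. It is \textsf{calibrated} if $\omega$ is
the restriction of a closed $2$-form on $M$. A sphere $u$ in the leaf through
$m$ can be deformed into the neighboring leaves, and the derivative of its
symplectic area is a covector $A'(u)\in T^*_mM$. These covectors form the
\textsf{monodromy group} $N_m$. By the theorem of Crainic and Fernandes
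\cite{CF}, $M$ is integrable if and only if some neighborhood of the zero
section of $T^*M$ contains no nonzero element of $\bigcup_mN_m$.

Our main result is the following.

\begin{Thm*}
Let $M$ be a closed regular Poisson manifold, of any rank and corank,
which satisfies one of the following conditions:
\begin{enumerate}
\item[(a)] its monodromy groups are trivial, and some leaf has compact
universal cover;
\item[(b)] it is integrable, $\pi_1(M)$ is finite, and every leaf has compact
universal cover;
\item[(c)] it is calibrated, and every leaf is compact.
\end{enumerate}
Then every leaf $L$ is compact and $\pi_1(L)\to\pi_1(M)$ is injective.
Moreover, the leaves of the universal cover of $M$ are the fibers of a fiber
bundle over a manifold.
\end{Thm*}

An orbifold $\B$ has a cotangent groupoid $T^*\B$, which is a symplectic
groupoid. Recall that $\B$ is \textsf{developable} if it is covered by a
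manifold.

\begin{Cor*}
Let $\B$ be a compact orbifold.
\begin{enumerate}
\item $T^*\B$ is Morita equivalent to the source-simply connected twisted
symplectic groupoid of a closed regular twisted Poisson manifold with exact
$3$-form. The monodromy groupoid of its foliation presents $\B$.
\item If $T^*\B$ is Morita equivalent to a symplectic groupoid over a closed
manifold, then $\B$ is developable. The converse holds when $\pi_1(\B)$ is
residually finite.
\item If $\B$ is simply connected, then it is presented by the monodromy
groupoid of the foliation of a closed integrable regular Poisson manifold if
and only if it is a manifold.
\end{enumerate}
\end{Cor*}

For example, the teardrop yields a closed twisted Poisson manifold of corank
two, with exact $3$-form, whose groupoid is not Morita equivalent to any
symplectic groupoid over a closed manifold, of whatever dimension.

Let us place these statements among earlier results. Crainic, Fernandes and
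Mart\'\i nez Torres \cite{CFM} showed that the effective leaf space of a
regular \emph{proper} symplectic groupoid is integral affine, and hence
developable. That mechanism also works in the twisted case, and it is absent
here, because our isotropy groups contain no lattice. Injectivity of
$\pi_1(L)\to\pi_1(M)$ is the conclusion of Novikov's theorem for taut
foliations of $3$-manifolds, a theorem which does not extend to calibrated
Poisson manifolds in general \cite{Ve}. When the leaves are the fibers of a
Hamiltonian fibration, injectivity is a known consequence of the Arnold
conjecture; see \cite{LMP}. Our observation is that this argument can be run
on the source fibration of the holonomy groupoid, where it also detects
multiple leaves. The passage from one leaf to all leaves uses a volume bound,
an idea that goes back to \cite{EMS,Ru} and is used in \cite{Pe}.

In Sect.~\ref{sec-orb} we describe the twisted symplectic groupoids that are
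Morita equivalent to $T^*\B$. Sect.~\ref{sec-stab} contains a global stability
theorem, and Sect.~\ref{sec-ham} the fixed point argument. The Theorem and the
Corollary are proved in Sect.~\ref{sec-proof}. In Sect.~\ref{sec-comp} we show
that, if one only requires the cohomology class of the leaves to be constant,
the simply connected leaf spaces are exactly the torus quotients.

Two questions are not settled here. We do not know whether residual
finiteness is needed in part (2) of the Corollary. We also give no criterion
for removing the twist when the leaf space is not an orbifold.

\section{Twisted symplectic groupoids over orbifolds}\label{sec-orb}

We present an orbifold by a proper \'etale groupoid $\B\toto U$, as in
\cite{MM}. The cotangent bundle of its manifold of arrows is the groupoid
$T^*\B=\B\ltimes T^*U\toto U$, where $T^*U$ is a bundle of groups under
addition. Its canonical form $\can$ is multiplicative.

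\begin{Def}
A \textsf{fibration} of a closed manifold $M$ over $\B$ is a surjective
submersion $\mu\colon Y\to U$ together with a free action of $\B$ on $Y$ and
an identification $Y/\B=M$.
\end{Def}

Since $M$ is compact and $\B$ is proper, $\mu$ is proper, and so it is a fiber
bundle. The components of the fibers $Y_u$ project onto the leaves of a
foliation of $M$. These leaves are compact, and each of these projections is a
finite covering. The Borel construction gives a fiber bundle over the
classifying space of $\B$ whose total space is weakly equivalent to $M$.
Hence there is an exact sequence
\begin{equation}\label{eq-exact}
\pi_1(Y_u)\to\pi_1(M)\to\pi_1(\B)\to\pi_0(Y_u)\to * .
\end{equation}
We use the standard criterion that an orbifold is developable if and only if
each isotropy group $\B_u$ injects into $\pi_1(\B)$; see \cite{BH,No}.

\begin{Lem}\label{lem-dev}
Let $M$ fiber over $\B$. If every leaf is $\pi_1$-injective in $M$, then $\B$
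is developable.
\end{Lem}

\begin{proof}
Let $g\in\B_u$ be trivial in $\pi_1(\B)$. Then $g$ acts trivially on
$\pi_0(Y_u)$, so there is a path in $Y_u$ from a point $y$ to $gy$. It
projects to a loop $\gamma$ in a leaf $L$, whose image in $\pi_1(\B)$ is
trivial. By \eqref{eq-exact}, $\gamma$ is homotopic in $M$ to the projection
of a loop of $Y_u$ based at $y$. By hypothesis the two loops are homotopic in
$L$. Therefore the lift of $\gamma$ starting at $y$ is closed. So $gy=y$, and
$g=1$ because the action is free.
\end{proof}

Let $(G\toto M,\Omega,\phi)$ be a non-degenerate twisted symplectic groupoid.
A \textsf{Morita equivalence} \cite{Xu} between $G$ and $T^*\B$ is a principal
bibundle
\[
M\xleftarrow{\ J\ }Z\xrightarrow{\ K\ }U
\]
with a non-degenerate $2$-form $\omega_Z$ such that $\dd\omega_Z=J^*\phi$ and
both actions are multiplicative. The last condition means that the pullback of
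$\omega_Z$ by the action map is the sum of the pullbacks of $\omega_Z$ and of
the form on the groupoid by the two projections.

\begin{Pro}\label{pro-morita}
Let $M$ be a closed manifold.
\begin{enumerate}
\item Let $M$ fiber over $\B$, and let $\sigma\in\Omega^2(M)$ be non-degenerate
on the leaves. Then there is a non-degenerate twisted symplectic groupoid
$G\toto M$ with $\phi=\dd\sigma$ which is Morita equivalent to $T^*\B$. Its
orbits are the images of the $Y_u$, and its source fibers are the manifolds
$Y_u\times T^*_uU$.
\item If a symplectic groupoid over $M$ is Morita equivalent to $T^*\B$, then
$M$ fibers over $\B$ and carries a closed $2$-form which is non-degenerate on
the leaves.
\end{enumerate}
\end{Pro}

\begin{proof}
(1) We also write $\sigma$ for its pullback to $Y$. Set
\[
Z=Y\times_UT^*U,\qquad G=(Y\times_UY\times_UT^*U)/\B ,
\]
with $\alpha[y,y',\xi]=[y]$, $\beta[y,y',\xi]=[y']$ and
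\[
[y,y',\xi]\,[y',y'',\zeta]=[y,y'',\xi+\zeta],\qquad
[y,y',\xi]\cdot(y',\zeta)=(y,\xi+\zeta).
\]
These operations are well defined because $\B$ acts freely on $Y$. The
groupoid $T^*\B$ acts on $Z$ through the diagonal action of $\B$ and the
addition of covectors. This makes $Z$ a principal bibundle. Put
\[
\Omega=\can+\alpha^*\sigma-\beta^*\sigma,\qquad \omega_Z=\can+\sigma .
\]
The form $\can$ is $\B$-invariant and additive under the addition of
covectors. Hence $\Omega$ and the two actions are multiplicative. The formulas
for $\dd\Omega$ and $\dd\omega_Z$ are immediate.

It remains to check non-degeneracy. The form $\omega_Z$ is non-degenerate on
the fibers of $Z\to T^*U$. The orthogonal complement of a fiber projects
isomorphically onto the tangent space of $T^*U$. On this complement $\omega_Z$
is $\can$ plus a form pulled back from the tangent space of $U$, and any such
sum is non-degenerate. The same argument applies to $\Omega$.

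(2) Let $Z$ be the bibundle and put $Y=Z/T^*U$. Then $K$ induces a surjective
submersion $Y\to U$, and $\B$ acts freely on $Y$ with quotient $M$.

Multiplicativity has two consequences. First, $\omega_Z$ is $\B$-invariant,
since $\can$ vanishes on the zero section. Second, the generator of the action
of a covector $\xi$ contracts with $\omega_Z$ to $\pm K^*\xi$. So the kernel of
the restriction of $\omega_Z$ to a fiber of $K$ is the tangent space of the
$T^*U$-orbit.

Now $Z/\B\to M$ is a bundle of affine spaces, so it has a section. The
pullback of $\omega_Z$ by this section is closed, and by the preceding
paragraph it is non-degenerate on the leaves.
\end{proof}

\section{Global stability}\label{sec-stab}

Let $(M,\F,\omega)$ be a closed regular Poisson manifold of rank $2k$. Suppose
for the moment that all leaves are compact with finite holonomy, and let
$(E\toto M,\alpha,\beta)$ be the holonomy groupoid of $\F$. By the local Reeb
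stability theorem \cite{MM}, $\alpha\colon E\to M$ is a fiber bundle. Its fiber
$X_m$ is closed and connected, and $\beta\colon X_m\to L_m$ is the holonomy
covering of the leaf through $m$. We give $X_m$ the symplectic form
$\omega_m=\beta^*\omega$. We say that the \textsf{class is constant} if
$[\omega_m]$ is a flat section of the local system $H^2(X_m;\R)$.

\begin{Pro}\label{pro-stab}
Under condition {\rm(a)}, all leaves are compact with finite fundamental
group, and the class is constant.
\end{Pro}

\begin{proof}
Let $L$ be a leaf with compact universal cover $\tilde L$. By local Reeb
stability it has a saturated neighborhood $(\tilde L\times D)/\pi_1(L)$, with
$D$ a disk. So the union $W$ of all such leaves is open.

The leafwise form gives a family $\omega_z$, $z\in D$, of symplectic forms on
$\tilde L$. By the Hurewicz theorem $H_2(\tilde L;\Z)$ consists of spherical
classes. The derivatives of their areas with respect to $z$ lie in the
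monodromy groups, and therefore vanish. Thus $[\omega_z]$ does not depend on
$z$. In particular the symplectic volume of the universal cover of a leaf is
locally constant on $W$.

Let $W_0$ be a component of $W$. Its leaves have symplectic volume at most some
constant $V$. Fix a Riemannian metric on $M$. By compactness there is $c>0$
such that every leafwise unit ball has symplectic volume at least $c$. Placing
disjoint unit balls along a minimizing geodesic, we see that the leaves in
$W_0$ have intrinsic diameter at most $R=2V/c$.

Let $m_j\in W_0$ converge to $m$, and let $L_j$ and $L$ be the leaves through
these points. The leafwise exponential map $\exp\colon T\F\to M$ is continuous.
Write $B_j\subset T_{m_j}\F$ and $B\subset T_m\F$ for the closed balls of
radius $R$. Then $L_j=\exp B_j$, so every limit of points of the $L_j$ lies in
$\exp B$. On the other hand, every point $\exp v$ of $L$ is such a limit, as one
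sees by approximating $v$ by vectors at the $m_j$. Hence $L=\exp B$ is compact.

For large $j$ the leaf $L_j$ lies in a tubular neighborhood of $L$ and is
transverse to its fibers. So $L_j$ is a finite covering of $L$, and $\pi_1(L)$
is finite. Therefore $W_0$ is closed, and $W_0=M$.

Finally, the real cohomology of $X_m$ injects into that of its finite cover
$\tilde L_m$. So the class is constant.
\end{proof}

\begin{Lem}\label{lem-ba}
Condition {\rm(b)} implies condition {\rm(a)}.
\end{Lem}

\begin{proof}
The monodromy groups of a covering of $M$ are the pullbacks of those of $M$.
We may therefore assume that $M$ is simply connected. Then the local system
$H_2(X_m;\Z)$ is trivial, and each spherical class $C$ defines a smooth function
\[
a_C\colon M\to\R,\qquad a_C(m)=\int_C\omega_m .
\]
Since $\pi_2(X_m)=\pi_2(L_m)$, the group $N_m$ consists of the covectors
$\dd a_C(m)$.

The zero set of $\dd a_C$ is closed, and it is nonempty because $M$ is compact.
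It is also open, because by integrability no nonzero element of a monodromy
group lies near the zero section. Hence $\dd a_C=0$.
\end{proof}

\section{Hamiltonian holonomy}\label{sec-ham}

We need the following form of the Arnold conjecture.

\begin{Thm}[\cite{FO,LT}; see also \cite{Pa1}]\label{thm-arnold}
Let $(f_s)_{s\in[0,1]}$ be a Hamiltonian isotopy of a closed symplectic
manifold $X$, with $f_0=\mathrm{id}$. Then there is $x\in X$ such that
$s\mapsto f_s(x)$ is a contractible loop.
\end{Thm}

Indeed, for a non-degenerate Hamiltonian the contractible orbits generate a
complex whose homology is that of $X$, with coefficients in a Novikov ring over
$\mathbb Q$. The general case follows by approximation.

\begin{Pro}\label{pro-inj}
Let $M$ be a closed regular Poisson manifold whose leaves are compact with
finite holonomy. Assume one of the following:
\begin{enumerate}
\item[(i)] $M$ is calibrated;
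\item[(ii)] the class is constant and $H^1(X_m;\R)=0$.
\end{enumerate}
Then every leaf is $\pi_1$-injective in $M$.
\end{Pro}

\begin{proof}
Let $\gamma$ be a smooth loop at $m$ in a leaf $L$, and suppose that it is
contractible in $M$. Choose a smooth map $u\colon[0,1]^2\to M$ with
\[
u(1,t)=\gamma(t),\qquad u(0,t)=u(s,0)=u(s,1)=m .
\]
Put $X=X_m$. We claim that there is a smooth family of symplectomorphisms
$P_{s,t}\colon X\to X_{u(s,t)}$ such that
\begin{equation}\label{eq-P}
P_{s,0}=P_{0,t}=\mathrm{id},\qquad \beta\circ P_{1,t}=\beta,
\end{equation}
and such that $f_s=P_{s,1}$ is a Hamiltonian isotopy of $X$.

Note first that a path in a leaf has a unique lift, through each point of $E$
over its origin, which lies in a fiber of $\beta$. These \textsf{leafwise lifts}
are given by the groupoid multiplication. They preserve $\beta$, and hence the
forms $\omega_m$.

In case (i), let $\sigma$ be a closed extension of $\omega$. The
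$\beta^*\sigma$-orthogonal complement of the fibers of $\alpha$ is a connection
on $E\to M$. Let $P_{s,t}$ be its parallel transport along $u(s,\cdot)$.
Vectors tangent to the fibers of $\beta$ lie in the kernel of $\beta^*\sigma$.
So the leafwise lifts are horizontal, and \eqref{eq-P} holds.

Pull $\beta^*\sigma$ back to $[0,1]^2\times X$ by $(s,t,x)\mapsto P_{s,t}(x)$.
Since $\partial_t$ is horizontal, the result has the form
\[
\tau=\omega_{s,t}+\dd s\wedge a_{s,t}+h_{s,t}\,\dd s\wedge\dd t ,
\]
where $\omega_{s,t}$, $a_{s,t}$ and $h_{s,t}$ are forms on $X$ of degrees $2$,
$1$ and $0$. The equation $\dd\tau=0$ gives
\[
\partial_t\omega_{s,t}=0,\qquad \partial_ta_{s,t}=\dd h_{s,t}.
\]
The first identity says that $P_{s,t}$ is symplectic. Moreover $a_{s,0}=0$ and
$a_{s,1}=f_s^*(\iota_{v_s}\omega_m)$, where $v_s$ is the vector field
generating $f_s$. By the second identity,
\[
f_s^*(\iota_{v_s}\omega_m)=\dd\int_0^1h_{s,t}\,\dd t .
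\]
So $f_s$ is Hamiltonian.

In case (ii), choose a lift of $\partial_t$ to $u^*E$ which equals the leafwise
lift over $s=0$ and $s=1$. The derivative of the fiberwise symplectic form along
it is exact on each fiber, because the class is constant. This derivative
vanishes over $s=0$ and $s=1$. Hodge theory gives a smooth family of primitives
$\lambda$ which also vanishes there. Add to the lift the vertical vector field
symplectically dual to $-\lambda$. Its flow $P_{s,t}$ is then symplectic and
satisfies \eqref{eq-P}. The isotopy $f_s$ is Hamiltonian because
$H^1(X;\R)=0$. This proves the claim.

Let $\epsilon\colon M\to E$ be the unit section, and define
\[
w\colon[0,1]^2\to L,\qquad
w(s,t)=\beta\bigl(P_{s,t}^{-1}(\epsilon(u(s,t)))\bigr).
\]
By \eqref{eq-P}, $w(0,t)=w(s,0)=m$ and $w(1,t)=\gamma(t)$. For $x\in X$ put
\[
\ell_x(s)=\beta(f_s^{-1}(x)).
\]
This is a loop in $L$, since $\beta\circ f_1=\beta$. The fourth side of $w$ is
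$\ell_{\epsilon(m)}$, so $\gamma$ is homotopic to $\ell_{\epsilon(m)}$ in $L$.
As $X$ is connected, all the loops $\ell_x$ are freely homotopic in $L$.
By Theorem~\ref{thm-arnold}, applied to the Hamiltonian isotopy $f_s^{-1}$, one
of them is contractible. Hence $\gamma$ is contractible in $L$.
\end{proof}

\section{Proof of the Theorem}\label{sec-proof}

We prove the Theorem in the first two steps and the Corollary in the third.

\subsection*{Step 1}
By Lemma~\ref{lem-ba} it is enough to treat (a) and (c).

Under (a), Proposition~\ref{pro-stab} shows that all leaves are compact with
finite fundamental group and that the class is constant. In particular
$H^1(X_m;\R)=0$, so Proposition~\ref{pro-inj}(ii) applies.

Under (c), we use the theorem of Edwards, Millett and Sullivan \cite{EMS}: if an
oriented foliation of a closed manifold has only compact leaves, and some closed
form has positive integral over each of them, then all holonomy groups are
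finite. The $k$-th power of a closed extension of $\omega$ is such a form.
So Proposition~\ref{pro-inj}(i) applies.

In both cases all leaves are compact and $\pi_1$-injective.

\subsection*{Step 2}
The holonomy groupoid presents a compact orbifold $\B$, and $M$ fibers over
$\B$ with connected fiber $X=X_m$. By Lemma~\ref{lem-dev}, the universal cover
$\tilde B$ of $\B$ is a manifold. Pulling back to $\tilde B$, we get a covering
$M'$ of $M$ and a fiber bundle $M'\to\tilde B$ with fiber $X$.

The map $\pi_1(X)\to\pi_1(M')$ is surjective because $\tilde B$ is simply
connected, and it is injective by Step~1. So the universal cover of $M'$, which
is that of $M$, is a fiber bundle over $\tilde B$ whose fiber is the universal
cover of $X$. These fibers are the leaves. The Theorem is proved.

\subsection*{Step 3}
(1) A compact orbifold carries a Hermitian vector bundle on which every
isotropy group acts faithfully. If $\B$ is effective, take the complexified
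tangent bundle; the general case is a theorem of Pardon \cite{Pa2}. After adding
the dual of its determinant, we may assume that its structure group is $SU(r)$.
Let $P\to U$ be the frame bundle. Then $\B$ acts freely on $Y=P\times_UP$, and
$M=Y/\B$ is a closed manifold.

The tangent bundle of the leaves is trivial of even rank, so some $2$-form
$\sigma$ on $M$ is non-degenerate on it. Proposition~\ref{pro-morita}(1) gives a
twisted symplectic groupoid which is Morita equivalent to $T^*\B$, with
$\phi=\dd\sigma$. The fibers $Y_u\cong SU(r)\times SU(r)$ are simply connected.
So this groupoid is source-simply connected, and by \cite{CX} it is the groupoid
of a twisted Poisson structure on $M$. For the same reason the monodromy
groupoid of the foliation is $(Y\times_UY)/\B$, which presents $\B$.

(2) By Proposition~\ref{pro-morita}(2), the base of the symplectic groupoid
fibers over $\B$ and satisfies (c). The Theorem and Lemma~\ref{lem-dev} show
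that $\B$ is developable.

Conversely, let $\B$ be developable with residually finite fundamental group.
By compactness, the nontrivial isotropy elements form finitely many conjugacy
classes in $\pi_1(\B)$, and some normal subgroup of finite index avoids them.
Hence $\B=[Q/\Gamma]$, with $Q$ a closed manifold and $\Gamma$ a finite group.
By a theorem of Serre \cite{Se}, $\Gamma$ acts freely and holomorphically on a
simply connected projective surface $X$. Choose an invariant K\"ahler form on
$X$. It defines a closed form $\sigma$ on $M=(X\times Q)/\Gamma$, and
Proposition~\ref{pro-morita}(1) gives the required symplectic groupoid.

(3) Suppose that the monodromy groupoid of $M$ presents $\B$. Then $M$ fibers
over $\B$, and the fibers $Y_u$ are the universal covers of the leaves. They are
compact, and $M$ is simply connected by \eqref{eq-exact}. Thus (b) holds, and
the Theorem shows that all leaves are simply connected. The isotropy groups of
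$\B$ are the fundamental groups of the leaves, so $\B$ is a manifold.
Conversely, if $\B$ is a manifold, take $M=S^2\times\B$ with a fixed area form
on $S^2$. \qed

\section{Complements}\label{sec-comp}

Condition (c) cannot be replaced by constancy of the class: the orbits of a
locally free action of $T^2$ on $S^3\times S^1$ are never $\pi_1$-injective.
As far as simply connected leaf spaces are concerned, torus actions account for
all such examples.

\begin{Thm}\label{thm-torus}
For a compact simply connected orbifold $\B$ the following are equivalent:
\begin{enumerate}
\item some closed manifold fibers over $\B$ and has a leafwise symplectic form
whose class in $H^2(Y_u;\R)$ is locally constant in $u$;
\item $\B=[P/T]$ for a locally free action of a torus $T$ on a closed manifold
$P$.
\end{enumerate}
\end{Thm}

\begin{proof}
Assume (2). Replacing $P$ and $T$ by $P\times S^1$ and $T\times S^1$ if
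necessary, we may assume that $\dim T$ is even. An invariant symplectic form on
$T$ then gives (1), with $M=P$.

Assume (1). The fibers $Y_u$ are connected by \eqref{eq-exact}. By Moser's
argument, $Y\to U$ is locally symplectically trivial, with fiber $X$ say. The
flux homomorphism identifies $\Symp_0(X)/\Ham(X)$ with the quotient of
$H^1(X;\R)$ by the flux group \cite{Ba}, and the flux group is discrete
\cite{On}. So $H=\Symp(X)/\Ham(X)$ is a Lie group whose identity component
$H_0$ is the product of a torus $T$ and a vector group.

Let $Q_u$ be the set of symplectomorphisms $X\to Y_u$ modulo $\Ham(X)$. These
sets form a $\B$-equivariant principal $H$-bundle $Q\to U$. If $g\in\B_u$ fixes
a point of $Q_u$, then $g$ acts on $Y_u$ by a Hamiltonian diffeomorphism.
By Theorem~\ref{thm-arnold} it fixes a point of $Y_u$, so $g=1$. Thus $\B$ acts
freely on $Q$.

Since $\B$ is simply connected, the structure group reduces equivariantly to
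$H_0$. Since $H_0/T$ is a vector group, it reduces further to $T$. The quotient
of the reduced bundle by $\B$ is a closed manifold $P$ with $[P/T]=\B$.
\end{proof}

For instance, let $SU(2)$ act on the unit sphere $S^7$ of the space of binary
cubic forms. All weights are odd, so the stabilizers are finite, and the cube of
a linear form has stabilizer $\Z/3$. The orbifold $[S^7/SU(2)]$ is
$2$-connected, so every principal torus bundle over it is trivial. Hence it does
not satisfy the conditions of Theorem~\ref{thm-torus}, although it is the leaf
space of a closed integrable twisted Poisson manifold.

We end with an application to complex geometry.

\begin{Cor}
Let $\F$ be a regular holomorphic foliation of a compact connected K\"ahler
manifold $M$ which has a compact leaf with finite holonomy. Then every leaf is
$\pi_1$-injective in $M$. If $M$ is simply connected, the leaves are simply
connected and are the fibers of a holomorphic submersion onto a manifold.
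\end{Cor}

\begin{proof}
By Pereira's stability theorem \cite{Pe}, the hypothesis implies that all leaves
are compact. The K\"ahler form makes $\F$ a calibrated Poisson structure, so
case (c) of the Theorem applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ba} A. Banyaga, Sur la structure du groupe des diff\'eomorphismes qui
pr\'eservent une forme symplectique, \emph{Comment. Math. Helv.} \textbf{53}
(1978), 174--227.

\bibitem{BH} M. R. Bridson and A. Haefliger, \emph{Metric Spaces of
Non-Positive Curvature}, Springer, 1999, Chapter III.$\mathcal G$.

\bibitem{CX} A. S. Cattaneo and P. Xu, Integration of twisted Poisson
structures, \emph{J. Geom. Phys.} \textbf{49} (2004), 187--196.

\bibitem{CF} M. Crainic and R. L. Fernandes, Integrability of Poisson brackets,
\emph{J. Differential Geom.} \textbf{66} (2004), 71--137.

\bibitem{CFM} M. Crainic, R. L. Fernandes and D. Mart\'\i nez Torres, Regular
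Poisson manifolds of compact types, \emph{Ast\'erisque} \textbf{413} (2019).

\bibitem{EMS} R. Edwards, K. Millett and D. Sullivan, Foliations with all leaves
compact, \emph{Topology} \textbf{16} (1977), 13--32.

\bibitem{FO} K. Fukaya and K. Ono, Arnold conjecture and Gromov--Witten
invariant, \emph{Topology} \textbf{38} (1999), 933--1048.

\bibitem{LMP} F. Lalonde, D. McDuff and L. Polterovich, Topological rigidity of
Hamiltonian loops and quantum homology, \emph{Invent. Math.} \textbf{135}
(1999), 369--385.

\bibitem{LT} G. Liu and G. Tian, Floer homology and Arnold conjecture,
\emph{J. Differential Geom.} \textbf{49} (1998), 1--74.

\bibitem{MM} I. Moerdijk and J. Mr\v cun, \emph{Introduction to Foliations and
Lie Groupoids}, Cambridge University Press, 2003.

\bibitem{No} B. Noohi, Foundations of topological stacks I, arXiv:math/0503247.

\bibitem{On} K. Ono, Floer--Novikov cohomology and the flux conjecture,
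\emph{Geom. Funct. Anal.} \textbf{16} (2006), 981--1020.

\bibitem{Pa1} J. Pardon, An algebraic approach to virtual fundamental cycles on
moduli spaces of pseudo-holomorphic curves, \emph{Geom. Topol.} \textbf{20}
(2016), 779--1034.

\bibitem{Pa2} J. Pardon, Enough vector bundles on orbispaces,
\emph{Compos. Math.} \textbf{158} (2022), 2046--2081.

\bibitem{Pe} J. V. Pereira, Global stability for holomorphic foliations on
Kaehler manifolds, \emph{Qual. Theory Dyn. Syst.} \textbf{2} (2001), 381--384.

\bibitem{Ru} H. Rummler, Quelques notions simples en g\'eom\'etrie riemannienne
et leurs applications aux feuilletages compacts, \emph{Comment. Math. Helv.}
\textbf{54} (1979), 224--239.

\bibitem{Se} J.-P. Serre, Sur la topologie des vari\'et\'es alg\'ebriques en
caract\'eristique $p$, in \emph{Symposium Internacional de Topolog\'\i a
Algebraica}, Mexico, 1958, 24--53.

\bibitem{SW} P. \v Severa and A. Weinstein, Poisson geometry with a $3$-form
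background, \emph{Prog. Theor. Phys. Suppl.} \textbf{144} (2001), 145--154.

\bibitem{Ve} S. Venugopalan, Novikov's theorem in higher dimensions?,
arXiv preprint, 2019.

\bibitem{Xu} P. Xu, Momentum maps and Morita equivalence,
\emph{J. Differential Geom.} \textbf{67} (2004), 289--333.

\end{thebibliography}

\end{document}
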